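\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ganz}{\overline{X}}
\newcommand{\Frand}{\partial^F X}
\newcommand{\is}{\mathrm{Is}}

\title{\sc A short proof of Link's theorem on growth in products of rank one Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ act properly discontinuously on a finite product of locally compact Hadamard spaces, and suppose that two of its elements are rank one and independent in every factor. G.~Link proved that the function $\Psi_\Gamma$ which measures the directional growth of $\Gamma$ is upper semi-continuous, concave, supported on the limit cone and positive on its relative interior. We give a short proof of this theorem. By the pigeonhole principle, every element of $\Gamma$ can be multiplied on both sides by elements of a fixed finite set so that, in each factor, it becomes rank one with an axis near the base point. This yields a supermultiplicative inequality for the number of orbit points whose distance vector lies in a unit cube, and concavity follows by iteration. Beyond basic CAT$(0)$ geometry we quote only three textbook lemmas on rank one geodesics in a single space. The same method gives Link's theorems on the limit set and the limit cone.
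\end{abstract}

\section{Introduction}

In \cite{L2} G.~Link extended her results on products of two rank one Hadamard spaces (\cite{L1}) to any number of factors. She thereby obtained analogues of the theorems of Y.~Benoist (\cite{Be}) and J.-F.~Quint (\cite{Q}) on Zariski dense discrete subgroups of semi-simple Lie groups. The difficulty is to control an isometry in all factors at once, even though it may move the base point very little in some of them. The purpose of this note is to show that a pigeonhole argument gives this control uniformly over the whole group, and that the theorems of \cite{L2} then have short proofs.

Let $X=X_1\times\cdots\times X_r$ be a product of locally compact Hadamard spaces with the $\ell^2$-metric. Its regular boundary is identified with $\Frand\times E^+$, where $\Frand=\partial X_1\times\cdots\times\partial X_r$ is the \textsf{Furstenberg boundary} and
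\[ E=\{\theta\in\RR^r_{\ge0}:\|\theta\|=1\},\qquad E^+=E\cap\RR^r_{>0}\]
are the sets of slopes and of regular slopes. An isometry $\gamma=(\gamma_1,\dots,\gamma_r)$ is \textsf{regular axial} if every $\gamma_i$ is rank one. The attractive and repulsive fixed points of the $\gamma_i$ then form two points $\gamma^\pm\in\Frand$, and their translation lengths form a vector $L(\gamma)\in\RR^r_{>0}$.

Our standing hypothesis is that of \cite{L2}: {\sl the group $\Gamma<\is(X_1)\times\cdots\times\is(X_r)$ acts properly discontinuously on $X$ and contains regular axial isometries $g,h$ which are independent, that is, $\{g_i^+,g_i^-\}\cap\{h_i^+,h_i^-\}=\emptyset$ for all $i$.}

We write $L_\Gamma\subset\partial X$ for the limit set, $F_\Gamma\subset\Frand$ for the projection of its regular part, $P_\Gamma\subset E$ for the set of slopes of limit points, and $P_\Gamma^{reg}=P_\Gamma\cap E^+$. The five theorems below are due to Link, and we keep her lettering. The first says that $F_\Gamma$ is a boundary limit set in the sense of \cite{NS}.

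\begin{main}
$F_\Gamma$ is the smallest non-empty closed $\Gamma$-invariant subset of $\Frand$. Moreover:
\begin{enumerate}
\item[(1)] every $\Gamma$-orbit in $\Frand$ meets every open set which meets $F_\Gamma$;
\item[(2)] any pair of points of $\Frand$ can be moved by $\Gamma$ into arbitrarily small neighborhoods of some point of $F_\Gamma$;
\item[(3)] every point of $\Frand$ has a neighborhood which can be moved by $\Gamma$ into arbitrarily small neighborhoods of some point of $F_\Gamma$.
\end{enumerate}
\end{main}

\begin{main}
The regular part of $L_\Gamma$ is $F_\Gamma\times P_\Gamma^{reg}$.
\end{main}

Let $\Delta$ be the set of pairs $(\xi,\eta)\in\Frand\times\Frand$ with $\xi_i=\eta_i$ for some $i$.

\begin{main}
The pairs $(\gamma^+,\gamma^-)$ with $\gamma\in\Gamma$ regular axial are dense in $(F_\Gamma\times F_\Gamma)\setminus\Delta$.
\end{main}

The \textsf{limit cone} $\ell_\Gamma$ is the smallest closed cone containing $L(\gamma)$ for all regular axial $\gamma\in\Gamma$.

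\begin{main}
The cone $\ell_\Gamma$ is convex, and $P_\Gamma=\ell_\Gamma\cap E$.
\end{main}

To state the main theorem we fix $o\in X$ and consider the \textsf{distance vector}
\[ H(\gamma)=\big(d_1(o_1,\gamma_1o_1),\dots,d_r(o_r,\gamma_ro_r)\big)\]
of $\gamma\in\Gamma$, whose norm is $d(o,\gamma o)$. For $\theta\in E$ and $\eps>0$ let $\Gamma(\theta,\eps)$ be the set of $\gamma\in\Gamma$ such that $H(\gamma)\ne0$ and $H(\gamma)/\|H(\gamma)\|$ is at distance less than $\eps$ from $\theta$. As in \cite[Section~7]{L2} we put
\[ \delta_\theta^\eps=\inf\Big\{s\in\RR:\sum_{\gamma\in\Gamma(\theta,\eps)}e^{-s\|H(\gamma)\|}<\infty\Big\},\qquad \delta_\theta(\Gamma)=\lim_{\eps\to0}\delta^\eps_\theta .\]
So $\delta_\theta^\eps$ is the upper exponential growth rate of $\Gamma(\theta,\eps)$ if this set is infinite, and $-\infty$ if it is finite. Summing over all of $\Gamma$ gives the critical exponent $\delta(\Gamma)$. Finally we set $\Psi_\Gamma(t\theta)=t\,\delta_\theta(\Gamma)$ for $t>0$, and $\Psi_\Gamma(0)=0$. We do not assume that $\delta(\Gamma)$ is finite; if it is not, we set $\Psi_\Gamma(0)=+\infty$ instead.

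\begin{main}
The function $\Psi_\Gamma$ is upper semi-continuous and concave on $\RR^r_{\ge0}$. It equals $-\infty$ outside $\ell_\Gamma$, is non-negative on $\ell_\Gamma$, and is strictly positive on the relative interior of $\ell_\Gamma$.
\end{main}

The only earlier proof of Theorem~E in this generality that we know is Link's. It uses an induction on the number of factors, length estimates for words in Schottky groups, the construction of axial elements and free semi-groups with prescribed directions, and a generic product. It also imports Quint's concavity theorem for measures and his lemma on Dirichlet series (\cite[Theorem~3.2.1 and Lemma~4.1.5]{Q}). Here everything is derived from one map $\gamma\mapsto\gamma^*$ of $\Gamma$ to itself, constructed in Proposition~\ref{star}. The vectors $L(\gamma^*)$ identify the limit cone, singular slopes included, and the products $\alpha^*\beta^*$ give concavity. No result of \cite{L1}, \cite{L2} or \cite{Q} is used. We do not reprove the further results of \cite{L2} on free subgroups and semi-groups with prescribed directions, since we do not need them.

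Several of the ideas have a history. Proposition~\ref{star} is an analogue of the lemma of Abels, Margulis and Soifer (\cite{AMS}), which is the standard tool for comparing Cartan and Jordan projections; Link remarks that she had no such analogue at her disposal. Related statements are Yang's extension lemma for contracting elements (\cite{Y}) and the simultaneous version of \cite{AMS} for Gromov hyperbolic spaces due to Kassel and Potrie (\cite{KP}). Cashen and Tao (\cite{CT}) and Cui and Wan (\cite{CW}) construct elements which are contracting in several spaces by discarding a few bad choices in each space, and our count of pairs of indices is of the kind used in \cite{CW}. Deducing concavity from a coarsely additive product with bounded fibers is Quint's strategy, and the geometric reason for our bound on the fibers is the same as in Link's generic product. The concluding iteration is a form of Fekete's argument; compare Sert's proof of convexity of large deviation rate functions (\cite{S}).

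Sections~\ref{prelim} and~\ref{products} recall standard facts about rank one isometries and about products. Section~\ref{key} contains the pigeonhole argument and the counting inequality. Theorems~A, B and~C are proved in Section~\ref{limset}, which is not used later. Section~\ref{cone} identifies the limit cone, and Section~\ref{growth} completes the proofs of Theorems~D and~E.

\section{Preliminaries}\label{prelim}

In this section $X$ is a single locally compact Hadamard space with base point $o$, and $\ganz=X\cup\partial X$ is its compactification with the cone topology; see \cite{Ba}, \cite{BH}. Convexity of the metric has the following standard consequence.
\begin{equation}\label{shadow}
\parbox{0.85\textwidth}{If $x_n\in X$ converges to $\xi\in\partial X$ and the geodesic from $o$ to $z_n\in\ganz$ passes within a bounded distance of $x_n$, then $z_n\to\xi$.}
\end{equation}
In particular, if $\gamma_n$ are isometries with $\gamma_no\to\xi$, then $\gamma_nx\to\xi$ for all $x\in X$.

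A geodesic line is \textsf{rank one} if it bounds no flat half-plane. An \textsf{axis} of an isometry $\gamma$ is a line $\sigma$ with $\gamma\sigma(t)=\sigma(t+l(\gamma))$ for all $t$, where $l(\gamma)>0$ is the translation length. We then write $\gamma^\pm=\sigma(\pm\infty)$, and we call $\gamma$ \textsf{rank one} if it has a rank one axis. We quote three lemmas from Ballmann's lectures.

\begin{lem}[{\cite[Lemma III.3.1]{Ba}}]\label{join}
For a rank one line $\sigma$ there are $c>0$ and neighborhoods $U^\pm\subset\ganz$ of $\sigma(\pm\infty)$ such that each point of $U^-$ is joined to each point of $U^+$ by a geodesic. Every such geodesic passes within distance $c$ of $\sigma(0)$, and is rank one if it is a line.
\end{lem}

\begin{lem}[{\cite[Lemma III.3.2]{Ba}}]\label{closing}
If $\sigma$ is a rank one line and $\gamma_n$ are isometries with $\gamma_n^{\pm1}o\to\sigma(\pm\infty)$, then $\gamma_n$ has an axis for large $n$, and $\gamma_n^\pm\to\sigma(\pm\infty)$.
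\end{lem}

\begin{lem}[{\cite[Lemma III.3.3]{Ba}}]\label{NS}
Let $h$ be a rank one isometry.
\begin{enumerate}
\item[(a)] If $U^\pm\subset\ganz$ are neighborhoods of $h^\pm$, then $h^n(\ganz\setminus U^-)\subset U^+$ for all large $n$.
\item[(b)] Each point of $\partial X\setminus\{h^+\}$ is joined to $h^+$ by a rank one line.
\end{enumerate}
\end{lem}

We will mostly use the first two lemmas in the following form.

\begin{cor}\label{W}
Let $o$ lie on a rank one axis of $h$. There are $c>0$ and open neighborhoods $W^\pm\subset\ganz$ of $h^\pm$ such that
\begin{enumerate}
\item[(a)] every geodesic from $W^-$ to $W^+$ passes within distance $c$ of $o$;
\item[(b)] every isometry $\gamma$ with $\gamma o\in W^+$ and $\gamma^{-1}o\in W^-$ is rank one and satisfies $l(\gamma)\le d(o,\gamma o)\le l(\gamma)+2c$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{join} to the axis of $h$, with $\sigma(0)=o$. Then (a) holds for all $W^\pm\subset U^\pm$. If $W^\pm$ are small enough, every $\gamma$ as in (b) has an axis from $U^-$ to $U^+$, because otherwise shrinking $W^\pm$ would produce a sequence contradicting Lemma~\ref{closing}. This axis is rank one and passes within distance $c$ of $o$, which gives (b).
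\end{proof}

\section{Products and distance vectors}\label{products}

From now on $X$, $\Gamma$, $g$ and $h$ are as in the introduction. The group $\Gamma$ acts on each $\ganz_i$, and we write $\gamma z_i$ for $\gamma_iz_i$. It also acts on the product
\[ Y=\ganz_1\times\cdots\times\ganz_r,\]
which contains both $X$ and $\Frand$. A change of base point changes $H$ by a bounded amount and so does not affect $\delta_\theta(\Gamma)$. We may therefore take each $o_i$ on a rank one axis of $h_i$. We fix neighborhoods $W_i^\pm$ as in Corollary~\ref{W}, a constant $c$ which works in all factors, and the open sets
\[ W^\pm=W_1^\pm\times\cdots\times W_r^\pm\subset Y.\]

A geodesic of $X$ moves along a geodesic of each $X_i$ with a constant speed $\theta_i$, and $\theta\in E$ is its \textsf{slope}. This defines a continuous $\Gamma$-invariant map $\partial X\to E$. The preimage of $E^+$ is the regular boundary, and taking endpoints in the factors identifies it with $\Frand\times E^+$, homeomorphically and equivariantly.

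If $\gamma_no$ converges to a boundary point, then the segments from $o$ to $\gamma_no$ converge to the corresponding ray. Hence their slopes $H(\gamma_n)/\|H(\gamma_n)\|$ converge to the slope of that point. If the point is regular, say $(\xi,\theta)$, then also $\gamma_no\to\xi$ in $Y$. Since $\ganz$ is compact, it follows that $P_\Gamma$ is closed and that
\begin{equation}\label{slopes}
P_\Gamma=\Big\{\lim_{n\to\infty}\frac{H(\gamma_n)}{\|H(\gamma_n)\|}\ :\ \gamma_n\in\Gamma,\ \|H(\gamma_n)\|\to\infty\Big\}.
\end{equation}
For regular axial $\gamma\in\Gamma$ we have $H(\gamma^n)/n\to L(\gamma)$ and $\gamma^{\pm n}o\to\gamma^\pm$ in $Y$. Therefore
\begin{equation}\label{axials}
L(\gamma)/\|L(\gamma)\|\in P_\Gamma^{reg}\qquad\text{and}\qquad\gamma^\pm\in F_\Gamma .
\end{equation}

\section{Key consequences of independence}\label{key}

The first lemma says that each factor rules out at most one member of a suitable sequence in $\Gamma$.

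\begin{lem}\label{pigeon}
There are sequences $(a_j)_{j\ge0}$ and $(b_j)_{j\ge0}$ in $\Gamma$ such that, for every $z\in Y$, each of the conditions $a_jz\in W^+$ and $b_jz\in W^-$ fails for at most $r$ indices $j$.
\end{lem}

\begin{proof}
For each $i$ choose a neighborhood $A_i\subset\ganz_i$ of $h_i^-$ whose closure contains neither $g_i^+$ nor $g_i^-$. By Lemma~\ref{NS}(a) there is $N\ge1$ such that for all $i$
\[ g^nA_i\cap A_i=\emptyset\quad\text{for } n\ge N,\qquad\text{and}\qquad h^N(\ganz_i\setminus A_i)\subset W_i^+ .\]
By the first property, $g^{jN}z_i\in A_i$ for at most one $j$. By the second, $h^Ng^{jN}z_i\in W_i^+$ for all other $j$. So we can take $a_j=h^Ng^{jN}$. Replacing $h$ by $h^{-1}$ gives $(b_j)$.
\end{proof}

\begin{prp}\label{star}
There is a map $\gamma\mapsto\gamma^*$ from $\Gamma$ to $\Gamma$, at most $(2r+1)^2$-to-one, such that $H(\gamma^*)-H(\gamma)$ is bounded and
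\[ \gamma^*o\in W^+,\qquad(\gamma^*)^{-1}o\in W^-\qquad\text{for all }\gamma\in\Gamma .\]
\end{prp}

\begin{proof}
We look for $\gamma^*$ in the form $a_j\gamma b_k^{-1}$ with $0\le j,k\le2r$. The two conditions read
\[ a_j(\gamma b_k^{-1}o)\in W^+,\qquad b_k(\gamma^{-1}a_j^{-1}o)\in W^-.\]
For each $k$ the first fails for at most $r$ values of $j$, and for each $j$ the second fails for at most $r$ values of $k$. This excludes at most $2r(2r+1)$ of the $(2r+1)^2$ pairs, so some pair satisfies both. Now $\gamma$ is determined by $\gamma^*$ and $(j,k)$, and $H(\gamma^*)-H(\gamma)$ is bounded by the triangle inequality.
\end{proof}

We next sort the elements of $\Gamma$ by the integer parts of their distance vectors. For $q\in\ZZ^r_{\ge0}$ let
\[ \Gamma_q=\{\gamma\in\Gamma: H(\gamma)\in q+[0,1)^r\}.\]
These sets are finite because the action is properly discontinuous. We put $Q=\{q:\Gamma_q\neq\emptyset\}$ and $w(q)=\log\#\Gamma_q\ge0$ for $q\in Q$.

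\begin{prp}\label{count}
There is $\kappa>0$ such that for all $p,q\in Q$ some $u\in Q$ satisfies
\[ \|u-p-q\|\le\kappa\qquad\text{and}\qquad w(u)\ge w(p)+w(q)-\kappa .\]
\end{prp}

\begin{proof}
Fix an integer $C\ge c+1+\sup_\gamma\|H(\gamma^*)-H(\gamma)\|$. Let $(\alpha,\beta)\in\Gamma_p\times\Gamma_q$ and $\gamma=\alpha^*\beta^*$. By Corollary~\ref{W}(a) the segment from $(\alpha^*)^{-1}o_i$ to $\beta^*o_i$ passes within distance $c$ of $o_i$. Applying $\alpha^*$, we find a point $x_i$ on the segment from $o_i$ to $\gamma o_i$ with $d_i(x_i,\alpha^*o_i)\le c$. Hence
\[ |d_i(o_i,x_i)-p_i|\le C\qquad\text{and}\qquad|d_i(x_i,\gamma o_i)-q_i|\le C .\]
Adding these, we see that $\gamma$ lies in one of the at most $(4C+1)^r$ sets $\Gamma_u$ with $|u_i-p_i-q_i|\le2C$ for all $i$.

Suppose that $(\bar\alpha,\bar\beta)\in\Gamma_p\times\Gamma_q$ gives the same $\gamma$. The corresponding point $\bar x_i$ lies on the same segment as $x_i$, so $d_i(x_i,\bar x_i)\le2C$ and $d_i(\alpha^*o_i,\bar\alpha^*o_i)\le4C$. Thus $(\alpha^*)^{-1}\bar\alpha^*$ belongs to the finite set $B=\{\varphi\in\Gamma:\|H(\varphi)\|\le4C\sqrt r\}$. Since $\gamma$ and $\bar\alpha^*$ determine $\bar\beta^*$, at most $(2r+1)^4\,\#B$ pairs give the same $\gamma$. Consequently one of the above $u$ satisfies
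\[ \#\Gamma_u\ge\frac{\#\Gamma_p\cdot\#\Gamma_q}{(4C+1)^r(2r+1)^4\,\#B}.\qedhere\]
\end{proof}

\section{The limit set}\label{limset}

The three properties in Theorem~A are special cases of one statement.

\begin{prp}\label{contract}
Every finite set $Z\subset\Frand$ has a neighborhood $V\subset\Frand$ with the following property: for every $\xi\in F_\Gamma$ and every neighborhood $U$ of $\xi$ there is $\gamma\in\Gamma$ with $\gamma V\subset U$.
\end{prp}

\begin{proof}
By Lemma~\ref{pigeon} some $a\in\Gamma$ maps $Z$ into $W^+$. Put $V=a^{-1}W^+\cap\Frand$. Given $\xi\in F_\Gamma$, choose $\gamma_n\in\Gamma$ with $\gamma_no\to\xi$ in $Y$. After passing to a subsequence, a single $b\in\{b_0,\dots,b_r\}$ maps all the points $\gamma_n^{-1}o$ into $W^-$. Then $\varphi_n=\gamma_nb^{-1}$ satisfies $\varphi_no\to\xi$ and $\varphi_n^{-1}o\in W^-$.

For $z\in W^+$, Corollary~\ref{W}(a) shows that the geodesic from $o_i$ to $\varphi_nz_i$ passes within distance $c$ of $\varphi_no_i$. By \eqref{shadow} we get $\varphi_nz\to\xi$ uniformly in $z\in W^+$. So $\varphi_naV\subset U$ for large $n$.
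\end{proof}

\begin{proof}[Proof of Theorems A and B]
The set $F_\Gamma$ is invariant, and it is non-empty by \eqref{axials}. Proposition~\ref{contract} therefore gives (1), (2) and (3). By (1), every non-empty closed invariant subset of $\Frand$ contains $F_\Gamma$. For $\theta\in P_\Gamma^{reg}$ the set $\{\xi:(\xi,\theta)\in L_\Gamma\}$ is such a subset, and it lies in $F_\Gamma$ by definition. So it equals $F_\Gamma$. This proves Theorem~B and, as $P_\Gamma^{reg}\ne\emptyset$, shows that $F_\Gamma$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem C]
The pairs $(\gamma^+,\gamma^-)$ lie in $(F_\Gamma\times F_\Gamma)\setminus\Delta$ by \eqref{axials}. Let $(\xi,\eta)$ be any point of this set, and let $U=\prod U_i$ and $V=\prod V_i$ be small open neighborhoods of $\xi$ and $\eta$ with $U_i\cap V_i=\emptyset$. Theorem~A(1) provides $\alpha,\beta\in\Gamma$ with $\alpha h^+\in U$ and $\beta h^-\in V$. Since $\alpha^{-1}\beta h_i^-\ne h_i^+$, Lemma~\ref{NS}(b) shows that $\beta h_i^-$ and $\alpha h_i^+$ are joined by a rank one line. The isometries $\varphi_n=\alpha h^n\beta^{-1}$ satisfy $\varphi_no\to\alpha h^+$ and $\varphi_n^{-1}o\to\beta h^-$ in $Y$. By Lemmas~\ref{closing} and~\ref{join}, for large $n$ they are regular axial with $(\varphi_n^+,\varphi_n^-)\in U\times V$.
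\end{proof}

\section{The slopes in the limit cone}\label{cone}

Proposition~\ref{star} holds for every element of $\Gamma$, so regular and singular slopes can be treated together.

\begin{prp}\label{PGamma}
$P_\Gamma=\ell_\Gamma\cap E$.
\end{prp}

\begin{proof}
The inclusion $\ell_\Gamma\cap E\subset P_\Gamma$ follows from \eqref{axials}, because $P_\Gamma$ is closed. Conversely, by Proposition~\ref{star} and Corollary~\ref{W}(b) every $\gamma^*$ is regular axial and $L(\gamma^*)-H(\gamma)$ is bounded. So $H(\Gamma)$ stays within a bounded distance of the closed cone $\ell_\Gamma$, and \eqref{slopes} gives $P_\Gamma\subset\ell_\Gamma$.
\end{proof}

\section{The exponent of growth}\label{growth}

We first express $\Psi_\Gamma$ in terms of the numbers $w(q)$.

\begin{lem}\label{formula}
For $v\in\RR^r_{\ge0}\setminus\{0\}$ we have, with $q\in Q$ and $n\in\NN$,
\begin{equation}\label{limsup}
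\Psi_\Gamma(v)=\limsup_{n\to\infty,\ q/n\to v}\frac{w(q)}{n}.
\end{equation}
\end{lem}

Explicitly, the right-hand side is the infimum over $\eps>0$ of
\begin{equation}\label{sup}
\sup\{w(q)/n:\ n>1/\eps,\ \|q/n-v\|<\eps\},
\end{equation}
where $\sup\emptyset=-\infty$. Unless it is $-\infty$, it is the limit of $w(q_k)/n_k$ for some sequence with $n_k\to\infty$ and $q_k/n_k\to v$.

\begin{proof}
Put $\theta=v/\|v\|$, and let $\rho$ be the upper limit of $w(q)/\|q\|$ as $\|q\|\to\infty$ and $q/\|q\|\to\theta$. The right-hand side of \eqref{limsup} is $\|v\|\rho$, since $q/n\to v$ forces $\|q\|/n\to\|v\|$, and conversely one can take $n=\lceil\|q\|/\|v\|\rceil$. We have to show that $\delta_\theta(\Gamma)=\rho$. Recall that $\|H(\gamma)-q\|\le\sqrt r$ for $\gamma\in\Gamma_q$.

If $s<\rho$, then every $\Gamma(\theta,\eps)$ contains infinitely many sets $\Gamma_q$ with $\#\Gamma_q\ge e^{s\|q\|}$. Each of them contributes at least $e^{-|s|\sqrt r}$ to $\sum e^{-s\|H(\gamma)\|}$, so $\delta_\theta^\eps\ge s$.

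If $s>t>\rho$ and $\eps$ is small, then all but finitely many of the sets $\Gamma_q$ meeting $\Gamma(\theta,\eps)$ satisfy $\#\Gamma_q\le e^{t\|q\|}$. Since $\sum_{q\in\ZZ^r}e^{-(s-t)\|q\|}$ converges, $\delta^\eps_\theta\le s$.
\end{proof}

\begin{cor}\label{support}
On $\RR^r_{\ge0}\setminus\{0\}$ the function $\Psi_\Gamma$ is upper semi-continuous, non-negative at the points of $\ell_\Gamma$, and $-\infty$ elsewhere.
\end{cor}

\begin{proof}
The number \eqref{sup} bounds $\Psi_\Gamma$ from above near $v$, which gives semi-continuity. Since $w\ge0$, the upper limit in \eqref{limsup} is non-negative if there is a sequence with $n_k\to\infty$ and $q_k/n_k\to v$, and it is $-\infty$ otherwise. By \eqref{slopes} such a sequence exists exactly when $v/\|v\|\in P_\Gamma$. By Proposition~\ref{PGamma} this means $v\in\ell_\Gamma$.
\end{proof}

\begin{thr}\label{concave}
For $v,v'\in\ell_\Gamma\setminus\{0\}$ we have $\Psi_\Gamma(v+v')\ge\Psi_\Gamma(v)+\Psi_\Gamma(v')$.
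\end{thr}

\begin{proof}
Let $p,q\in Q$ and $m,n\in\NN$. We combine $n$ copies of $p$ and $m$ copies of $q$, one at a time, by Proposition~\ref{count}. This produces $u\in Q$ with
\[ \|u-np-mq\|\le(m+n)\kappa,\qquad w(u)\ge n\,w(p)+m\,w(q)-(m+n)\kappa .\]
Dividing by $mn$ gives
\[ \Big\|\frac u{mn}-\frac pm-\frac qn\Big\|\le\frac\kappa m+\frac\kappa n,\qquad \frac{w(u)}{mn}\ge\frac{w(p)}m+\frac{w(q)}n-\frac\kappa m-\frac\kappa n .\]
Now let $(p,m)$ and $(q,n)$ run through sequences which realize \eqref{limsup} for $v$ and $v'$. Then $u/(mn)\to v+v'$, and \eqref{limsup} for $v+v'$ gives the claim.
\end{proof}

By Corollary~\ref{support} it follows that $v+v'\in\ell_\Gamma$. So $\ell_\Gamma$ is convex, which together with Proposition~\ref{PGamma} proves Theorem~D. It remains to find one direction of positive growth.

\begin{lem}\label{positive}
There is $\theta^*\in\ell_\Gamma\cap E$ with $\delta_{\theta^*}(\Gamma)=\delta(\Gamma)>0$.
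\end{lem}

\begin{proof}
Choose disjoint neighborhoods $A,B\subset\ganz_1$ of $g_1^+,h_1^+$ whose closures avoid $g_1^-$ and $h_1^-$. By Lemma~\ref{NS}(a), for large $N$ we have $g^N(A\cup B)\subset A$ and $h^N(A\cup B)\subset B$. Hence the $2^n$ positive words of length $n$ in $g^N,h^N$ map $A$ to pairwise disjoint sets, and so they are distinct. They move $o$ by at most $nR$, where $R=\max\{d(o,g^No),d(o,h^No)\}$. Thus $\delta(\Gamma)\ge(\log2)/R>0$.

Clearly $\delta_\theta(\Gamma)\le\delta(\Gamma)$ for all $\theta$. If the inequality were always strict, then by compactness of $E$ finitely many sets $\Gamma(\theta,\eps)$ with $\delta_\theta^\eps<\delta(\Gamma)$ would cover all but finitely many elements of $\Gamma$, which is impossible. So equality holds at some $\theta^*$, and $\theta^*\in\ell_\Gamma$ by Corollary~\ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem E]
If $v$ lies in the relative interior of $\ell_\Gamma$, then $v-t\theta^*\in\ell_\Gamma\setminus\{0\}$ for small $t>0$. Theorem~\ref{concave} and Corollary~\ref{support} give
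\[ \Psi_\Gamma(v)\ge\Psi_\Gamma(v-t\theta^*)+t\,\delta(\Gamma)>0 .\]
As $\Psi_\Gamma$ is homogeneous, the other assertions follow from the same two results, except at the origin. If $\delta(\Gamma)<\infty$, then $\Psi_\Gamma(v)\le\delta(\Gamma)\|v\|$ gives semi-continuity at $0$, and Theorem~\ref{concave} holds trivially when $v$ or $v'$ is $0$. If $\delta(\Gamma)=\infty$, then $\Psi_\Gamma(v+t\theta^*)=\infty$ for all $v\in\ell_\Gamma$ and $t>0$. By Corollary~\ref{support} and our convention at $0$, the function $\Psi_\Gamma$ is then $+\infty$ on the closed convex cone $\ell_\Gamma$ and $-\infty$ outside it. So it is upper semi-continuous and concave, in the sense that its hypograph is closed and convex.
\end{proof}

\noindent{\sc Remark.} If $\delta(\Gamma)<\infty$, we also recover the uniqueness of $\theta^*$ stated in \cite{L2}. Indeed, two distinct maximizing slopes $\theta,\theta'$ would give
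\[ 2\delta(\Gamma)\le\Psi_\Gamma(\theta+\theta')\le\delta(\Gamma)\,\|\theta+\theta'\|<2\delta(\Gamma).\]

\end{document}
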